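# Optimising Memory Transfers for Full-State Vector Simulation of Quantum Circuits on FPGAs

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum algorithms are largely developed on classical simulators, the most general of which store all $2^n$ amplitudes of an $n$-qubit register. A gate with $c$ controls involves only $2^{n-c}$ of them. Moawad, Brown, Steijl and Vanderbauwhede gave an FPGA schedule that issues exactly the iterations on those amplitudes. Off-chip memory, however, moves data in lines of $L$ amplitudes, and their schedule can transfer $\min(2^c,L)$ times as much data as it uses.

In this work, we carry the saving over to the transfers. With room for $M\ge16L$ amplitudes on chip and $c\le(1-\varepsilon)n$, our schedule simulates any circuit at an amortised cost per gate of

$$\frac{2^{n-c}+M}{L}\left(1+O_\varepsilon\!\left(\sqrt{\frac LM}+\frac{c\log M}{n\log(M/L)}\right)\right)$$

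line reads, and as many writes. On some circuits, every gate-by-gate simulator with a fixed layout loses a factor $L^{c/n}$, and qubit reordering combined with gate fusion loses $L^{c/n}/(2n)$.

We also prove two lower bounds for gates too large to fit on chip. Among gate-by-gate schedules, our bound is optimal up to a constant factor. If $M\ge L^{1+\varepsilon}$ and $c\ge(1+\varepsilon)\log\log M$, it is optimal up to a constant factor among all orderings of the iterations, including fused ones. The threshold $\log\log M$ is sharp. All results are analytical.

## I. Introduction

The state of $n$ qubits is described by $N=2^n$ complex **amplitudes**, one for each index $x\in\{0,1\}^n$:

$$|\Psi\rangle=\sum_x\psi_x|x\rangle .$$

A full-state vector simulator stores these numbers and updates them as the computation proceeds. Large registers do not fit on an FPGA, so the vector is kept in DRAM or on disk. Each update needs little arithmetic, which makes traffic to that memory a main cost of the simulation.

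### A. Quantum Circuit Model

A circuit is a list of gates, known in advance. Gate $g$ has a $2\times2$ unitary matrix, a target qubit $t_g$, and $c_g$ control qubits, each required to be 0 or 1. The indices that satisfy the controls form the **active set** $A_g$, of size $N_g=2^{n-c_g}$.

The active set splits into pairs that differ only in bit $t_g$. One **iteration** multiplies one such pair of amplitudes by the gate matrix, so the gate consists of $N_g/2$ iterations. All logarithms below are to base 2.

## II. Related Work

Moawad et al. [1] map a reduced iteration index to the global one, so that a statically scheduled kernel runs only the $N_g/2$ useful iterations. Further FPGA architectures appear in [2], and a similar enumeration is used in software [3]. Block-based simulators skip a block when a control outside the block fails, but must load the block when the control lies inside it [4]. Blocks can be long: Qu-Trefoil [5] transfers thousands of amplitudes at a time.

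The established ways to reduce traffic are gate fusion with cache blocking [6], [7] and reordering of the qubits [8]. Atlas [9] optimises the reordering by integer programming, and QSimAdv [10] relates it to offline paging. These methods keep the vector as an array indexed by some order of the qubits. Section IV-A shows what that restriction costs.

Our model is that of Aggarwal and Vitter [11]. Sending a value ahead to its next use is the time-forward processing of Chiang et al. [12] and Arge [13]. Its general bound loses the sorting factor $\log_{M/L}(N/L)$, which we reduce to the optimal factor for controlled gates. Our time stamps use the idea behind Gilbert–Moore codes [14].

Our first lower bound is related to the transposition bound in [11]. The second combines the segment argument of Hong and Kung [15], in its expansion form [16], with the idea behind Erschler's isoperimetric inequality for lamplighter groups [17].

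## III. Quantum Circuit Simulation

Off-chip memory consists of **lines** of $L=2^\ell$ amplitudes, and the chip holds $M=2^m$ amplitudes. Throughout we assume $16L\le M\le N$ and write

$$\mu=\log(M/L)\ge4,\qquad K=M/(8L)\ge2 .$$

A **schedule** is a sequence of reads, writes and iterations. A read brings amplitudes from one line onto the chip. A write fills one line with up to $L$ on-chip amplitudes. Amplitudes may be copied or discarded, but only iterations change them. Each iteration is performed once, with both operands on chip.

The vector starts and ends off chip, packed into lines in index order for a qubit order of the schedule's choice. As usual in this model, computing and storing addresses is not charged.

Every schedule must respect the order of the iterations on each amplitude. A **serial** schedule, such as that of [1], also finishes each gate before starting the next. Fused schedules need not be serial.

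Let $R$ be the number of reads. If every gate read exactly its active amplitudes, in full lines, this number would be

$$R_0=\sum_g N_g/L .$$

We call $R/R_0$ the **overhead**. In the layout of [1], a gate with $k$ controls among the $\ell$ lowest qubits touches $2^kN_g/L$ lines. Those $k$ controls save iterations but no transfers, and the overhead reaches $\min(2^c,L)$.

### A. Implementation

We store each amplitude according to where it is needed next. The simulation is a sequence of **passes**, each with one or two sets of indices called **lanes**.

- A **gate pass** processes $A_g$. Its lower and upper lanes contain the active indices with target bit 0 and 1 respectively.
- A **copy pass** has a single lane, whose amplitudes it moves without changing them. It is **full** if the lane contains every index.

Gate passes occur in circuit order. The first and last passes are full, and they read and write the ordinary array.

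For lanes $u$ and $v$, the **queue** from $u$ to $v$ consists of the indices of $u$ whose next lane is $v$. Their amplitudes are stored in increasing index order, $L$ to a line. The indices themselves are not stored. We count only nonempty queues, and we count the initial and final arrays as queues.

Figure 1 shows a gate pass. A copy pass is the same loop with one lane and no arithmetic.

```
for i = 0 .. N_g/2 - 1:          // reduced iteration index of [1]
    x0 = i-th smallest index of the lower lane
    x1 = x0 + 2^t
    a0 = pop(queue(previousLane(x0), lower))
    a1 = pop(queue(previousLane(x1), upper))
    (a0, a1) = gateMatrix * (a0, a1)
    push(queue(lower, nextLane(x0)), a0)
    push(queue(upper, nextLane(x1)), a1)
```

*Figure 1. Pseudocode for a gate pass.*

As an example, take three qubits and two gates with target 1, controlled on $x_0=1$ and on $x_2=1$ respectively. The first full pass sends the queues $(1,5)$ and $(3,7)$ to the first gate, $(4)$ and $(6)$ to the second gate, and $(0,2)$ to the last pass. The first gate updates the pairs $\{1,3\}$ and $\{5,7\}$, then forwards 5 and 7 to the second gate. That gate merges its queues into the lanes $(4,5)$ and $(6,7)$. Neither gate reads an inactive amplitude.

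**Lemma 1.** *Suppose at most $7K$ queues start or end at each pass. Then the passes simulate the circuit with at most $M$ amplitudes on chip, and a pass on a set $A$ makes at most $(|A|+M)/L$ reads. The total numbers of reads and writes are equal.*

*Proof.* By induction on the passes, each incoming queue holds current amplitudes in increasing index order. The incoming queues of a lane partition it, so the lane's next index is always at the head of its queue. Adding $2^t$ maps the lower lane to the upper lane in order, so the correct pairs meet. Each outgoing queue is filled from one lane and is therefore increasing.

Give each queue a buffer of one line. This uses at most $7KL$ places and leaves $KL\ge2$ for the operands. Only the last line of a queue can be partly filled, so the pass makes at most $|A|/L+7K\le(|A|+M)/L$ reads. Every intermediate line is written once and read once. ∎

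### B. Optimising the number of queues

In a long circuit, a gate may receive amplitudes from very many earlier gates. We limit this number by inserting copy passes. Fix a parameter $\Lambda\ge1$ and define

$$d(c)=\max\left\{1,\left\lceil\frac{c+\log\Lambda}{\log K}\right\rceil\right\},\qquad \rho(c)=2d(c)-1+\frac1\Lambda .$$

Lay the gates end to end on a time axis starting at 0, giving gate $g$ a half-open interval of length $2^{-c_g}/\Lambda$. This length is at least $K^{-d(c_g)}$, so the interval contains a multiple of $K^{-d(c_g)}$. Choose one as the **stamp** of $g$. The stamps strictly increase along the circuit.

A **window** of level $j\ge0$ is an interval $[iK^{-j},(i+1)K^{-j})$ with $i$ an integer. It **holds** the gates with $d(c_g)>j$ whose stamps it contains. Windows that hold no gate are discarded.

The **children** of a level-$j$ window are the gates it holds with $d(c_g)=j+1$, together with the level-$(j+1)$ windows inside it. There are at most $K$ children of each kind. Order them by position, placing a gate before a window that starts at its stamp. This agrees with circuit order.

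To execute a window, run an opening copy pass, then its children, then a closing copy pass. At levels $j\ge1$, both copy passes process the union of the active sets of the gates that the window holds. At level 0 they are full, and consecutive windows share the full pass between them.

**Theorem 1.** *For every circuit and every $\Lambda\ge1$, this serial schedule satisfies*

$$R\le\frac{2(N+M)}L+\sum_g\rho(c_g)\,\frac{N_g+M}{L}.\tag{1}$$

*In particular, if every gate has at most $c$ controls and $K\ge2^c$, the choice $\Lambda=K/2^c$ gives $\rho(c_g)=1+2^c/K$.*

*Proof.* Within a window, an index travels from the opening pass, through the children that contain it, to the closing pass. Assign the queues on these journeys to that window. Seen from the window, a child gate has two lanes and a child window has one lane at each end. Hence a lane meets at most $3K+1$ queues of any one window.

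A gate pass has two lanes, whose queues all belong to its parent. A copy pass has one lane, whose queues belong to two windows, or to one window and the array. Every pass thus meets at most $6K+2\le7K$ queues, and Lemma 1 applies.

The pass of gate $g$ costs at most $(N_g+M)/L$. Each copy pass of a window of positive level costs at most the sum of these quantities over the gates it holds. Gate $g$ is held by $d(c_g)-1$ such windows. This accounts for the term $2d(c_g)-1$.

The time axis has length $T=\sum_g2^{-c_g}/\Lambda$, so there are at most $T+2$ full passes. Each costs at most $(N+M)/L$, and $T(N+M)\le\sum_g(N_g+M)/\Lambda$. Adding the costs gives (1). For the last statement, that choice of $\Lambda$ makes every $d(c_g)$ equal to 1. ∎

A line can be reused as soon as it has been read. With $d=\max_g d(c_g)$, at most $d+1$ windows have live queues at once, and each has at most $(3K+1)^2$ queues. The schedule therefore occupies $N/L+O(dK^2)$ lines.

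### C. Optimising controls processing

The factor $\rho(c)$ grows like $c/\mu$. We now reduce it by running the construction on small parts of the vector, chosen so that most controls only select among the parts.

**Theorem 2.** *Fix $0<\varepsilon<1$. Every circuit with $c_g\le(1-\varepsilon)n$ for all $g$ has a serial schedule with equally many reads and writes, and with*

$$R\le\frac{4N}L+\sum_g\frac{N_g+M}L\left(1+O_\varepsilon\!\left(\sqrt{\frac LM}+\frac{c_g\,m}{n\,\mu}\right)\right).\tag{2}$$

*Proof.* Take $\Lambda=\sqrt K$. We have $\lceil z-\tfrac12\rceil\le2z$ for $z\ge0$, and $\log K=\mu-3\ge\mu/4$. Hence

$$\rho(c)\le1+K^{-1/2}+16c/\mu.\tag{3}$$

Let $s=\lceil3m/\varepsilon\rceil$. If $s\ge n$, then $c_g\le c_gs/n$, and (2) follows from (1) and (3).

Otherwise choose a set $S$ of $s$ qubits and make them the lowest ones. Each assignment to the other qubits defines a **tile** of $2^s$ amplitudes. Let $c'_g$ be the number of controls of $g$ in $S$. Then $A_g$ meets $N_g/2^{s-c'_g}$ tiles, in $2^{s-c'_g}$ indices each.

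Build the windows of Section III-B separately for each tile, using the gates that meet it and the counts $c'_g$. Execute the gates in circuit order. Before applying a gate to a tile, run that tile's pending copy passes. Run all remaining copy passes at the end.

If $t_g\notin S$, the gate has one lane in each tile that it meets. These tiles come in pairs differing in bit $t_g$, and we process the two lanes of a pair together as in Figure 1. Each lane still meets at most $3K+1$ queues, so Lemma 1 and the accounting for (1) remain valid. Summing over the tiles gives

$$R\le\frac{4N}L+\sum_g\frac{N_g}L\,\rho(c'_g)\left(1+M2^{c'_g-s}\right).\tag{4}$$

Now choose $S$ uniformly at random. Then $\mathbb E\,c'_g=c_gs/n$. Counting the subsets of $S$ that consist of controls gives

$$\mathbb E\,2^{c'_g}=\sum_{j}\binom sj\frac{\binom{c_g}j}{\binom nj}\le\left(1+\frac{c_g}n\right)^s .$$

It follows that

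$$\mathbb E\,2^{c'_g-s}\le(1-\varepsilon/2)^s\le e^{-3m/2}\le M^{-2}.$$

Since $c'_g\le s$, (3) also gives $\rho(c'_g)=O_\varepsilon(m)$. The factor multiplying $N_g/L$ in (4) therefore has expectation at most

$$1+K^{-1/2}+\frac{16c_gs}{n\mu}+O_\varepsilon(m/M).$$

Both $K^{-1/2}$ and $m/M$ are $O(\sqrt{L/M})$, so some $S$ satisfies (2). ∎

Such an $S$ can be found in time polynomial in $n$ and the number of gates. Choose its qubits one at a time, each minimising the conditional expectation of the right-hand side of (4), which is an explicit hypergeometric sum.

## IV. Evaluation

We evaluate the schedule by proving lower bounds on two families of circuits. Both use positive and negative controls. The gate matrices play no part and may all be taken to be Hadamard matrices. Both families contain arbitrarily long circuits, so the term $4N/L$ in (2) is negligible.

### A. Cyclic Circuits

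Let $1\le c<n$ and $r=\lceil n/c\rceil$. Number the qubits modulo $n$, and put $C_j=\{jc,\dots,jc+c-1\}$ for $0\le j<r$. In the **cyclic circuit**, gate $ir+j$ requires the qubits of $C_j$ to spell $i\bmod2^c$. Its target is

$$(j+1)c+\bigl(i\bmod\min(c,n-c)\bigr).$$

The circuit consists of whole **rounds** of $r2^c$ gates. Each round uses every pattern on every $C_j$ once, and contributes $rN/L$ to $R_0$.

We first consider two kinds of existing simulator.

- A **fixed-layout** simulator partitions the indices into full lines in any way. For each gate, it reads every line that meets the active set.
- A **staged** simulator uses the array layout for some qubit order. It fuses consecutive gates into stages with at most $m$ distinct targets, and each stage reads every line that meets one of its active sets. Between stages it may change the $\ell$ lowest qubits by a sweep of $N/L$ reads, which may be shared with a stage.

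**Proposition 3.** *Suppose $c$ divides $n$, $r\ge3$ and $m<n$. On the cyclic circuit, every fixed-layout simulator has overhead at least $L^{c/n}$. Every staged simulator has overhead at least $L^{c/n}/(2n)$.*

*Proof.* Suppose a line shows $p_j$ different patterns on $C_j$. The patterns determine the index, so $\prod_jp_j\ge L$. In each round the line is read $\sum_jp_j\ge rL^{1/r}$ times. This proves the first claim.

For the second claim, any $n$ consecutive gates have distinct targets, so a stage contains at most $m$ gates. Divide the circuit into groups of $r$ gates with the same $i$. Each group contributes $r2^{n-c}/L$ to $R_0$.

Suppose at least half of the groups have a reordering between two of their gates. These sweeps alone give overhead at least $2^c/(2r)\ge L^{c/n}/(2n)$.

Otherwise at least half of the groups each run under a single set $Q$ of lowest qubits. Summed over the gates of such a group, the number of lines touched is

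$$\frac{2^{n-c}}L\sum_j2^{|C_j\cap Q|}\ge\frac{r2^{n-c}}L\,2^{\ell/r}.$$

One read serves at most $m$ gates, so the overhead is at least $L^{c/n}/(2m)$. ∎

Each gate of this circuit targets a control of the next, so exchanging commuting gates does not help either. The next bound allows arbitrary layouts, relocation and duplicate copies.

**Theorem 4.** *If $1\le c\le n-m-2$, every serial schedule for the cyclic circuit has overhead at least*

$$\max\left\{\frac34,\ \frac{c\,m}{32\,n\,\mu}\right\}.$$

*Proof.* We have $N_g\ge4M$. Each gate needs at least $(N_g-M)/L$ reads between its first and last iterations, which gives the bound $3/4$.

Suppose $R'$ reads occur between the first and last iterations of a round. Every index is active in the round, so $R'L\ge N-M\ge M$. Cut this part of the schedule into

$$E=\lceil R'L/M\rceil\le2R'L/M$$

epochs of at most $M/L$ reads each. At most $2M$ indices appear on chip in an epoch. No gate fits inside an epoch, so an epoch contains iterations of at most two gates.

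For each index $x$, trace its amplitude backwards from its last iteration in the round to its first, following the copies actually used. The **record** of $x$ consists of:

1. the epoch in which the trace starts;
2. for each epoch visited, which of its at most two gates acted on $x$ there;
3. for each step to an earlier epoch, whether the value stayed on chip or, if not, which read delivered it.

The third item has at most $M/L+1$ possibilities, and it determines the earlier epoch. The record thus identifies every gate of the round that is active on $x$. These gates determine $x$, so different indices have different records.

Put $B=4(M/L+1)$. At most $EB^k$ records visit $k$ or fewer epochs. The mean number of epochs visited is at most $\bar k=2ME/N$, so at least $N/2$ indices visit at most $2\bar k$ epochs. Therefore $N/2\le EB^{2\bar k}$, which gives

$$M\le\bar kB^{2\bar k}\le(2B)^{2\bar k}.$$

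Since $\log(2B)\le\mu+4\le2\mu$, we obtain $\bar k\ge m/(4\mu)$. Hence

$$R'\ge\frac{EM}{2L}=\frac{\bar kN}{4L}\ge\frac{m}{16\mu}\cdot\frac NL .$$

Dividing by $rN/L$ and using $r\le2n/c$ completes the proof. ∎

### B. Lamplighter Circuits

A schedule that is not serial can apply several gates to an amplitude while it is on chip, so its overhead may fall below 1. We now bound this gain.

**Theorem 5.** *Fix $0<\varepsilon<1$. For all sufficiently large $m$ and all $0\le c\le n-(1+\varepsilon)m$, there are arbitrarily long circuits with exactly $c$ controls per gate on which every schedule has overhead*

$$\Omega_\varepsilon\!\left(\min\{1,\ 2^{(1-\varepsilon)c}/m\}\right).$$

In these circuits, one register walks on an expander graph, and its position selects which qubits of a second register are targeted. We use two published results.

- **Sparsification** [18]. Every weighted graph on $k$ vertices has a reweighted subgraph with at most $4k$ edges whose Laplacian quadratic form lies between 1 and 9 times the original. The same bounds then hold for the weight of every cut.
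- **Edge isoperimetry** [19]. At least $|Y|(k-\log|Y|)$ edges of the $k$-dimensional hypercube leave any nonempty vertex set $Y$.

We first need an expander whose edges can be realised by single bit flips. Write $e_i$ for the $i$-th unit vector.

**Lemma 2.** *There are $\alpha,\Delta>0$, depending only on $\varepsilon$, with the following property. For integers $0\le b\le(1-\varepsilon)c$, there are a surjective linear map $\phi:\mathbb F_2^c\to\mathbb F_2^b$ and a graph $\mathcal G$ on a set $V\subseteq\mathbb F_2^b$ such that:*

1. *$|V|\ge\frac34\,2^b$, and all degrees are at most $\Delta$;*
2. *every edge has the form $\{v,v+\phi(e_i)\}$;*
3. *at least $\alpha|U|$ edges leave each $U\subseteq V$ with $|U|\le|V|/2$.*

*Proof.* The case $b=0$ is trivial. Let $\delta\in(0,\frac12)$ have binary entropy $\varepsilon$. As in the Gilbert–Varshamov argument, choose the vectors $\phi(e_i)$ independently and uniformly. For fixed $\xi\ne0$, the probability that $\xi\cdot\phi(e_i)=1$ for fewer than $\delta c$ indices $i$ is at most $2^{-(1-\varepsilon)c}\le2^{-b}$. Some $\phi$ therefore avoids this event for all $2^b-1$ nonzero $\xi$. Such a $\phi$ is surjective.

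Give each pair $\{v,w\}\subseteq\mathbb F_2^b$ the weight $|\{i:\phi(e_i)=v+w\}|/c$. Weighted degrees are at most 1. The Laplacian eigenvalue of the character $\xi\ne0$ is

$$\frac2c\,\bigl|\{i:\xi\cdot\phi(e_i)=1\}\bigr|\ge2\delta .$$

The cut of a set $U$ thus has weight at least $2\delta|U|(1-|U|/2^b)$. Call $U$ *balanced* if it contains between one quarter and three quarters of the vertices. A balanced cut has weight at least $\frac38\delta2^b$.

Sparsify this graph, so that weighted degrees and edge weights are at most 9. Delete all edges lighter than $\delta/32$, which removes total weight at most $\delta2^b/8$. The remaining graph has degrees at most $\Delta=288/\delta$. Each balanced cut keeps weight at least $\delta2^b/4$, and so contains at least $\alpha2^b$ edges, where $\alpha=\delta/36$.

Start with $V=\mathbb F_2^b$, and repeatedly remove a set that violates property 3 in the graph induced on $V$. After each removal, fewer than $\alpha2^b$ edges leave the union of the removed sets, so that union is not balanced. One removal cannot take the union from below $\frac14$ of the vertices to above $\frac58$. It therefore stays below $\frac14$, and the final induced graph has all three properties. ∎

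To construct the circuit, apply Lemma 2 with

$$b=\min\{\lfloor(1-\varepsilon)c\rfloor,\ \lfloor\log(\varepsilon m/2)\rfloor\}.$$

Put $D=|V|$ and $q=\lfloor(1+\varepsilon)m/D\rfloor$. Since $D\le\varepsilon m/2$,

$$(1+\varepsilon/2)m\le qD\le(1+\varepsilon)m.\tag{5}$$

Write an index as $(a,y,z)$. The part $a$ has $c$ bits, the part $y$ has $q$ bits assigned to each vertex of $V$, and $z$ contains any remaining bits. Define a graph $\Gamma$ on the indices with $\phi(a)\in V$, with two kinds of edge.

- A **lamp edge** flips one of the $q$ bits of $y$ assigned to $\phi(a)$.
- For each edge $\{v,w\}$ of $\mathcal G$, fix one $i$ with $\phi(e_i)=v+w$. A **move edge** joins $(a,y,z)$ to $(a+e_i,y,z)$ whenever $\phi(a)\in\{v,w\}$.

Degrees in $\Gamma$ are at most $q+\Delta$.

The lamp edges with given $a$ and given direction are the iterations of one gate with $c$ controls. The move edges with given $\{a,a+e_i\}$ form a gate with $c-1$ controls. We split the latter into two gates by adding a control on the first bit of $y$. A round lists all these gates once, so its iterations are exactly the edges of $\Gamma$. The **lamplighter circuit** repeats this round.

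**Lemma 3.** *Let $W$ be a set of at most $M^{1+\varepsilon/4}$ vertices of $\Gamma$. Let $P\subseteq W$ consist of the vertices with a neighbour outside $W$. Then $|W|\le\beta|P|$, where $\beta=(8/\varepsilon)(1+2\Delta/\alpha)$.*

*Proof.* Assume $W$ is nonempty. Group the vertices into classes according to $(\phi(a),y)$. Let $f(v,y)$ count the points of $W$ in class $(v,y)$, and put $\bar f(y)=\frac1D\sum_vf(v,y)$.

The edges between two adjacent classes form a perfect matching. The number of them that leave $W$ is thus at least the difference of the two counts. For a hypercube edge $\{y,y'\}$, let $v(y,y')$ be the vertex to which the flipped bit is assigned. Counting move edges and lamp edges separately gives

$$\sum_y\sum_{\{v,w\}\in\mathcal G}|f(v,y)-f(w,y)|\le\Delta|P|,\tag{6}$$

$$\sum_{\{y,y'\}}\bigl|f(v(y,y'),y)-f(v(y,y'),y')\bigr|\le q|P|.\tag{7}$$

Fix $y$, and apply property 3 to the level sets of $f(\cdot,y)$ above and below a median. The total deviation from the median is then at most $1/\alpha$ times the inner sum in (6). The total deviation from the mean is at most twice as large. Hence

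$$\sum_{v,y}|f(v,y)-\bar f(y)|\le2\Delta|P|/\alpha.\tag{8}$$

Replace $f$ by $\bar f$ in (7), using the triangle inequality. Each term of (8) is used $q$ times, so

$$\sum_{\{y,y'\}}|\bar f(y)-\bar f(y')|\le q\,(1+2\Delta/\alpha)\,|P|.\tag{9}$$

Each set $\{y:\bar f(y)>\theta\}$ with $\theta\ge0$ has at most $|W|$ points. Integrating the edge-isoperimetric inequality over $\theta$ and using (5), the left side of (9) is at least

$$(qD-\log|W|)\,\frac{|W|}D\ \ge\ \frac{\varepsilon m}4\cdot\frac{|W|}D\ \ge\ \frac{\varepsilon q}8\,|W|.$$

Comparing this with (9) proves the lemma. ∎

*Proof of Theorem 5.* Let $J=\lceil2\beta(q+\Delta)M\rceil$. As $q\le2m$, we have $2J\le M^{1+\varepsilon/4}$ for large $m$. Take a segment of $J$ consecutive iterations in any schedule, and suppose it involves $I$ distinct indices.

Let $W_u$ be the set of indices involved in the segment's iterations from round $u$. Then $|W_u|\le2J$, so Lemma 3 applies. Let $P_u$ be the corresponding boundary set.

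The iterations on any one index occur in circuit order, so the segment contains an interval of them. If $x\in P_u$, this interval contains some but not all of the iterations of round $u$ on $x$. Thus $u$ is the first or the last round that the interval meets, and $\sum_u|P_u|\le2I$. Counting operands now gives

$$2J\le(q+\Delta)\sum_u|W_u|\le2\beta(q+\Delta)I .$$

Hence $I\ge2M$. At most $M$ of these amplitudes are on chip when the segment starts, so the segment needs at least $M/L$ reads.

The circuit has $R_0L/2$ iterations. Once it is long enough, it contains at least $R_0L/(4J)$ disjoint segments. Therefore

$$R/R_0\ge M/(4J)=\Omega_\varepsilon(1/q)=\Omega_\varepsilon(D/m).$$

Finally, $D\ge\frac38\min\{2^{(1-\varepsilon)c},\ \varepsilon m/2\}$. ∎

### C. Discussion

Together, the bounds determine the worst-case cost of long circuits with $c$ controls per gate.

**Corollary 6.** *Fix $0<\varepsilon<1$, let $m$ be sufficiently large, and let $1\le c\le\min\{(1-\varepsilon)n,\ n-(1+\varepsilon)m\}$.*

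1. *Among serial schedules, the optimal worst-case number of reads per gate is*
$$\Theta_\varepsilon\!\left(\frac{2^{n-c}}L\left(1+\frac{c\log M}{n\log(M/L)}\right)\right).$$
2. *If also $M\ge L^{1+\varepsilon}$ and $c\ge(1+\varepsilon)\log\log M$, then among all schedules it is $\Theta_\varepsilon(2^{n-c}/L)$.*

*Proof.* Part 1 combines Theorems 2 and 4. In part 2 we have $m/\mu=O_\varepsilon(1)$, so Theorem 2 gives the upper bound. Theorem 5, with $\varepsilon/(1+\varepsilon)$ in place of $\varepsilon$, gives the lower bound. ∎

The threshold in part 2 is sharp. Any $\mu$ consecutive gates can be fused into one sweep, because their targets and the $\ell$ lowest qubits number at most $m$. This has overhead $2^c/\mu$, which tends to 0 as $M$ grows when $M\ge L^{1+\varepsilon}$ and $c\le(1-\varepsilon)\log\log M$. Fusion is therefore the better method below the threshold. Above it, fusion gains at most a constant factor in the worst case.

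Table I compares the methods. In its example, our overhead tends to 1, while every other entry is unbounded.

| Method | Worst-case overhead | Example |
|---|---|---|
| Schedule of [1] | $\min(2^c,L)$ | $2^{\sqrt n}$ |
| Any fixed-layout simulator | $\ge L^{c/n}$ | $\ge2^{n^{1/4}}$ |
| Any staged simulator | $\ge L^{c/n}/(2n)$ | $\ge2^{n^{1/4}}/(2n)$ |
| General time-forward bound [13] | $O((n-\ell)/\mu)$ | $O(\sqrt n)$ |
| Theorem 2 | $O(1+cm/(n\mu))$ | $1+O(n^{-1/4})$ |

*Table I. Overheads on long circuits, under the hypotheses of Proposition 3 and Corollary 6. The example takes $n$ a fourth power, $\ell=\sqrt n$, $m=2\sqrt n$ and $c=n^{3/4}$.*

Theorem 1 also has small explicit constants. Take the 29 qubits and 8-byte amplitudes of [1], with 64-byte lines and 256 KiB on chip, so that $L=8$ and $K=512$. For every circuit with at most five controls per gate, (1) gives

$$R\le1.065\,R_0+2(N+M)/L .$$

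The layout of [1] needs up to $8R_0$ reads on such circuits. These figures are values of the bounds and have not been measured.

Our results count amplitude transfers only. The number of iterations is the same as in [1], and routing needs additional logic. When all $d(c_g)=1$, it compares each index with at most $K$ control masks to find the previous and next match. Deeper windows need more comparisons. The lower bounds concern schedules that perform the given iterations, and do not cover circuit rewriting or compressed and coded storage.

## V. Conclusion

We have given a schedule in which control qubits reduce memory transfers as well as iterations, wherever they lie in the register. It avoids a loss of about $L^{c/n}$ that fixed layouts and qubit reordering incur. In the ranges of Corollary 6, it is optimal up to a constant factor among serial schedules, and among all schedules once gates have more than about $\log\log M$ controls.

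A hardware implementation is needed to weigh the saved traffic against the cost of routing. It also remains open whether schedules that are not serial can beat Theorem 4 when the chip holds only a few lines.
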